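\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\sL}{\mathscr L}
\newcommand{\md}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sy}{\mathsf y}
\newcommand{\sq}{\mathsf q}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{The Bramson correction for Fisher-KPP equations on the lattice $\Z$, uniformly in the coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed coupling $d$, the level sets of the Fisher-KPP equation on $\Z$ are known up to a bounded error. We prove convergence to a single logarithmically shifted front, with constants independent of $d\in(0,+\infty)$ and with the best rate for which this uniformity holds. We then describe both ends of the range of $d$ for all times. As $d=h^{-2}\to+\infty$, the lattice solution stays within $O(h^2)$ of the continuous solution forever, after an explicit dilation of space and time. As $d\to0$, the arrival times at all sites are given by one explicit formula involving Cayley's numbers.
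\end{abstract}

\noindent{\small\textbf{Keywords:} discrete Fisher-KPP equation; Bramson correction; uniform in time error estimates; anti-continuum limit.}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{KPP}
\dot u_j=d\,(u_{j-1}-2u_j+u_{j+1})+f(u_j),\quad t>0,\ j\in\Z,\qquad u_j(0)=u_j^0,
\end{equation}
where the coupling $d$ is any positive number. The function $f\in\mathscr C^2([0,1])$ is fixed and satisfies
\[
f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\quad 0<f(u)\le u\ \text{ on }(0,1).
\]
The sequence $u^0\not\equiv0$ takes values in $[0,1]$ and vanishes for large $j$. A change of time turns the equation with unit coupling and arbitrary $f'(0)>0$ into \eqref{KPP} with $d=1/f'(0)$. With $h:=d^{-1/2}$, \eqref{KPP} is also the usual finite difference scheme of mesh $h$ for
\begin{equation}\label{cont}
\su_s=\su_{\xi\xi}+f(\su),\quad s>0,\ \xi\in\R.
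\end{equation}

For \eqref{cont}, Bramson \cite{Bram} showed that the level sets lie at $2s-\frac32\ln s+\mathrm{const}+o(1)$. Analytic proofs were given in \cite{Lau,HNRR,NRR17}. The next term, $-3\sqrt{\pi/s}$, was predicted in \cite{EvS} and established in \cite{NRR19}.

On the lattice, let $j_m(t):=\sup\{j\,|\,u_j(t)\ge m\}$ for $m\in(0,1)$. Besse, Faye, Roquejoffre and Zhang \cite{BFRZ} proved that
\begin{equation}\label{old}
j_m(t)=c_*t-\frac3{2\lambda_*}\ln t+O(1),
\end{equation}
with $c_*,\lambda_*$ defined below. They also showed that $u$ approaches the minimal front up to a bounded time-dependent phase, and left open the convergence of that phase. For Heaviside data, \eqref{old} is also contained in \cite{Graham}, and formal expansions are in \cite{EvSP}. Recent work treats $\Z^N$ \cite{Hu} and periodic lattices \cite{HuWang}. Convergence of the phase is known for non-lattice branching random walks \cite{Aid} and for regular dispersal kernels \cite{Roq}.

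In these results the dispersal is fixed, and \eqref{old} degenerates at both ends of the range of $d$. For large $d$ the front is about $\sqrt d$ sites wide, so the $O(1)$ term is unbounded. For small $d$ the whole logarithmic delay is less than one site until a time $d^{-2/3+o(1)}$. Our aim is a sharp form of \eqref{old} which holds for all $d$ at once.

\paragraph{Main results.} The spreading speed $c_*>0$ and the decay rate $\lambda_*>0$ solve
\begin{equation}\label{disp}
c_*\lambda_*=2d(\cosh\lambda_*-1)+1,\qquad c_*=2d\sinh\lambda_*.
\end{equation}
We set
\[
\gamma:=c_*\lambda_*,\qquad D:=d\lambda_*^2\cosh\lambda_*.
\]
As $d\to+\infty$, we have $\lambda_*=h-h^3/8+O(h^5)$, $\gamma=2+O(h^2)$ and $D=1+O(h^2)$. As $d\to0$, we have $\lambda_*/\ln(1/d)\to1$, $\gamma=1+\lambda_*^{-1}+O(\lambda_*^{-2})$ and $D/\lambda_*\to1/2$.

By \cite{ZHH,CG,CC,CFG}, \eqref{KPP} has a solution $U(\lambda_*j-\gamma t)$, where $U\in\mathscr C^1(\R)$ decreases strictly from $1$ to $0$ and $e^yU(y)/y$ has a finite positive limit at $+\infty$. We translate $U$ so that this limit is $1/D$. Given $\kappa\in(0,1]$, we consider data such that
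\begin{equation}\label{data}
\kappa\,\mathbf 1_{\{-\kappa\le\lambda_*j\le0\}}\le u_j^0\le\mathbf 1_{\{\lambda_*j\le1/\kappa\}}.
\end{equation}
For a given $d$, every datum allowed in \cite{BFRZ} satisfies \eqref{data} for some $\kappa$, after a translation. The Heaviside datum satisfies it with $\kappa=1$ for all $d$.

\begin{thm}\label{T1}
There is a constant $C$, depending only on $f$ and $\kappa$, with the following property. For every $d>0$ and every $u^0$ satisfying \eqref{data}, there is $\sigma\in[-C,C]$ such that
\begin{equation}\label{conv}
\sup_{\lambda_*j\ge-t/4}\Big|u_j(t)-U\Big(\lambda_*(j-c_*t)+\tfrac32\ln t-\tfrac12\ln D-\sigma\Big)\Big|\le C\sqrt{D/t},\qquad t>0.
\end{equation}
Moreover, for $m\in(0,1)$ there is $C_m$, depending only on $f,\kappa,m$, such that $\sigma_m:=\sigma+U^{-1}(m)$ lies in $[-C_m,C_m]$ and, for $t\ge C_mD$,
\begin{equation}\label{level}
j_m(t)=\Big\lfloor c_*t-\frac3{2\lambda_*}\ln t+\frac{\ln D}{2\lambda_*}+\frac{\sigma_m+r_m(t)}{\lambda_*}\Big\rfloor,\qquad|r_m(t)|\le C_m\sqrt{D/t}.
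\end{equation}
\end{thm}

For fixed $d$, this contains \eqref{old} and replaces the bounded phase of \cite{BFRZ} by a constant. The main point is that $C$ and $C_m$ do not depend on $d$. The bound in \eqref{conv} cannot be replaced by a function of $t/D$ which is $o((t/D)^{-1/2})$. Otherwise, letting $d\to+\infty$ at fixed $t$ with $f(u)=u-u^2$ would contradict the term $-3\sqrt{\pi/s}$ of \cite{NRR19}.

Our second result is an error estimate for the finite difference scheme which does not deteriorate with time.

\begin{thm}\label{T2}
Let $\varphi\in\mathscr C^\infty(\R,[0,1])$ equal $1$ on $(-\infty,0]$ and $0$ on some $[A,+\infty)$. Let $\su$ solve \eqref{cont} with $\su(0,\cdot)=\varphi$, and let $u$ solve \eqref{KPP} with $d=h^{-2}$ and $u_j^0=\varphi(jh)$. There is $C$, depending only on $f$ and $\varphi$, such that
\[
\sup_{t\ge0}\ \sup_{j\in\Z}\Big|u_j(t)-\su\Big(\frac{c_*\lambda_*}2\,t,\ \lambda_*j\Big)\Big|\le Ch^2,\qquad0<h\le1.
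\]
\end{thm}

Both dilation factors are forced, since the coefficients of $t$ and $\ln t$ in the two front positions must agree. The order $h^2$ is then attained already at $t=0$.

In the opposite limit the shift becomes explicit. Let $\Phi$ solve $\Phi'=-f(\Phi)$ with $e^y\Phi(y)\to1$ as $y\to+\infty$.

\begin{thm}\label{T3}
Let $u_j^0=\mathbf 1_{\{j\le0\}}$, $m\in(0,1)$ and $t_n:=\inf\{t\,|\,u_n(t)\ge m\}$. As $d\to0$,
\[
\sup_{n\ge1}\Big|c_*\lambda_*t_n-\lambda_*n-\ln\lambda_*-\ln\frac{n!\,e^n}{n^{n-1}}+\Phi^{-1}(m)\Big|\longrightarrow0,
\]
and $\sigma_m\to\Phi^{-1}(m)-\frac12\ln\pi$.
\end{thm}

In this regime Bramson's coefficient $3/2$ comes from Stirling's formula. The limiting dynamics is closely related to the one-way lattice model solved by Brunet and Derrida \cite{BD}. We do not obtain a rate in Theorem~\ref{T3}.

\paragraph{Strategy of proof.} As in \cite{HNRR,NRR17}, the front is driven by the diffusive zone ahead of it, where the solution behaves like a Dirichlet heat solution whose first moment converges. We first bound $u$ with barriers in the spirit of \cite{Roq,BFRZ}. We then view the nonlinearity as a localized loss, as in \cite{BBD}, and identify the diffusive profile by Fourier analysis.

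The remaining task is to carry this information back to the front. When $d\to0$, the reaction layer becomes much thinner than one jump, and the usual compactness arguments give no uniform rate. We use instead a quantitative form of the sliding method (see \cite{BH} for the qualitative one), based on exit estimates for a random walk. It needs no concavity of $f$, and it also yields Theorem~\ref{T2}.

\paragraph{Outline.} Section~\ref{S2} contains the linear estimates and Section~\ref{S3} the a priori bounds. The diffusive zone is studied in Section~\ref{S4}. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S5}, \ref{S6} and \ref{S7}.

\paragraph{Notations.} We write $\lambda=\lambda_*$, $x^+=\max(x,0)$, and $\Delta$ for the discrete Laplacian. Positive constants $c,C$, and thresholds implicit in the words ``large'' and ``small'', never depend on $d$, nor on $u^0$ within \eqref{data}. We put $F(u):=u-f(u)$, so that $0\le F(u)\le Cu^2$ and $|F'(u)|\le Cu$. We fix $m_0\in(0,1)$ and $\nu_0>0$ with $f'\le-\nu_0$ on $[m_0,1]$.

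\section{The linearized problem on $\Z$}\label{S2}

\subsection{Change of variables}

By \eqref{disp}, $\gamma=(1-\lambda^{-1}\tanh\frac\lambda2)^{-1}\in(1,2)$ and $D=\frac\gamma2\lambda\coth\lambda$. Hence $\frac12\max(1,\lambda)<D\le1+\lambda$. Set
\[
\tau=t/D,\qquad\eps=\lambda/D\in(0,2),\qquad p=Dde^\lambda,\qquad q=Dde^{-\lambda}.
\]
Then $(p-q)\eps=\gamma$ and $(p+q)\eps^2=2$. If $\lambda\le1$, then $D\le2$. If $\lambda\ge1$, then $\eps\ge c$ and $p,q\le C$. Define
\[
y_j=\lambda j-\gamma t+\tfrac32\ln\tau+\ln D,\qquad x_j=y_j/D,\qquad w_j=e^{y_j}u_j,\qquad v_j=\tau^{-3/2}w_j=De^{\lambda j-\gamma t}u_j.
\]
We often omit $j$, and always have $y=Dx$. With $(\sL w)_j:=p(w_{j-1}-w_j)+q(w_{j+1}-w_j)$, equation \eqref{KPP} becomes
\begin{equation}\label{eqw}
\cP w+De^yF(e^{-y}w)=0,\qquad\cP:=\frac{\mathrm d}{\mathrm d\tau}-\sL-\frac3{2\tau}.
\end{equation}
On sequences of the form $\phi(\tau,x_j(\tau))$,
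\[
\cP\phi=\phi_\tau+\frac3{2D\tau}\phi_x-\frac3{2\tau}\phi-\cA\phi,
\]
where, by Taylor's formula,
\begin{equation}\label{A}
\cA\phi:=\gamma\phi'+p\big(\phi(x-\eps)-\phi\big)+q\big(\phi(x+\eps)-\phi\big)=\int\phi''(x+r)k(r)\md r.
\end{equation}
Here $k(r)=(\eps-|r|)^+(p\mathbf 1_{r<0}+q\mathbf 1_{r>0})$ is a probability density. It has at least half of its mass on $r<0$, and its mean is $-\gamma\eps^2/6$. The reaction will be controlled by
\[
b(x):=De^{-Dx^+/2}.
\]

\subsection{Exit estimates}

Let $X$ be the process with generator $\cA$. Its jumps have size less than $2$, and $X_s$ and $X_s^2-2s$ are martingales.

\begin{lem}\label{walk}
Let $B,K,L\ge1$, $l=-(B+1)/D$, and let $\varsigma$ be the exit time of $X$ from $(l,L)$. For $-B/D\le x<L$,
\begin{gather}
\E_x\varsigma\le C(1+x^+)L,\qquad\E_x\!\int_0^\varsigma(1+X_s^+)^{-3/2}\md s\le C(1+x^+),\qquad\E_x\!\int_0^\varsigma(1+X^+_s)b(X_s)\md s\le C,\label{occ}\\
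\E_x\Big[e^{-K\int_0^\varsigma b(X_s)\md s};\ X_\varsigma\ge L,\ \varsigma\le CL^2\Big]\ge c\,\frac{1+x^+}L.\label{top}
\end{gather}
The constant $C$ depends only on $B$, and $c$ only on $B$ and $K$.
\end{lem}

\begin{proof}
Let $\pi(x)$ be the probability that $X_\varsigma\ge L$. Optional stopping gives the bound on $\E_x\varsigma$, and
\[
c(x-l)/L\le\pi(x)\le C(1+x^+)/L,\qquad l<x<L.
\]
It follows that $\pi(x)\ge c(1+x^+)/L$ for $x\ge-B/D$. This is immediate if $\lambda\le1$. If $\lambda\ge1$, we use that with probability at least $c$ there is no jump before time $1$, so that $X$ moves up by $\gamma>1$.

For a nonincreasing $\phi\ge0$, integrable at $+\infty$, put $P(x)=\int_{l-2}^x\int_r^\infty\phi$. By \eqref{A}, $\cA P\le-\phi/2$, so $\E_x\int_0^\varsigma\phi(X_s)\md s\le2P(x)$. This proves the second bound in \eqref{occ}, and also
\[
\E_x\int_0^\varsigma e^{-X_s^+/8}\md s\le C.
\]
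The third bound follows if $\lambda\le1$. If $\lambda\ge1$, then $X$ moves at speed $\gamma$ between jumps. A stretch without jumps starting at $r>l$ thus contributes at most $Ce^{-r^+/8}$ to the third integral. Since jumps occur at a bounded rate, the last display again gives the bound.

Finally, by the Markov property,
\[
\E_x\Big[\int_0^\varsigma b(X_s)\md s;\,X_\varsigma\ge L\Big]=\E_x\int_0^\varsigma b(X_s)\pi(X_s)\md s\le C/L.
\]
So, conditionally on $X_\varsigma\ge L$, both $\int_0^\varsigma b(X_s)\md s$ and $\varsigma/L^2$ have bounded means. Markov's inequality gives \eqref{top}.
\end{proof}

\begin{lem}\label{FK}
Given $B,K\ge1$, there are $\delta_0,c,C>0$ with the following property. Let $4\le L\le\delta_0\sqrt\tau$ and $\mu,\nu\ge0$. Suppose that, during $[\tau/2,\tau]$, we have $W\ge0$ for $x\le L+2$, $W\ge\nu L$ for $L-3\le x\le L+2$, and
\[
\cP W+KbW\ge-\mu\big(b+\tau^{-1/2}+(1+x^+)^{-3/2}\big)\quad\text{for }x\le L.
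\]
Then, at time $\tau$, $W\ge(c\nu-C\mu)(1+x^+)$ for $-B/D\le x<L$.
\end{lem}

\begin{proof}
Let $J_s$ be the chain with generator $\sL$ started at $j$. Then $X_s=x_j(\tau)+\eps(J_s-j)+\gamma s$ has generator $\cA$, and
\[
0\le X_s-x_{J_s}(\tau-s)\le\frac{3\ln2}{2D}\quad\text{for }s\le\tau/2.
\]
Replacing $x_{J_s}(\tau-s)$ by $X_s$ therefore changes the coefficients above by bounded factors only. Drop the favourable term $\frac3{2\tau}W$ and apply the Feynman--Kac formula up to time $\min(\varsigma,\tau/2)$. For small $\delta_0$, the terminal term is at least $c\nu(1+x^+)$ by \eqref{top}. The source costs at most $C\mu(1+x^+)$ by \eqref{occ}.
\end{proof}

\subsection{Barriers}

For $x\ge-2$ put $z=x+3$, $\eta=z/\sqrt\tau$ and
\[
G=ze^{-\eta^2/4},\qquad\Psi=z^{1/2}e^{-\eta},\qquad\chi=z^{-3/2}(1+\eta)^3e^{-\eta}.
\]

\begin{lem}\label{bar}
There are $K,c>0$ and $T_1\ge64$ such that, for $\tau\ge T\ge T_1$, the functions
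\[
\overline w_T=\Psi+K(T^{-1/4}-\tau^{-1/4})G,\qquad\underline w=\big(\tfrac14+K\tau^{-1/4}\big)G-\Psi
\]
satisfy $\cP\overline w_T\ge c\chi$ and $\cP\underline w\le-c\chi$ for $x\ge0$. Moreover, $\underline w\le0$ for $-2\le x\le1$.
\end{lem}

\begin{proof}
Since $\tau^{-3/2}G$ solves the heat equation, \eqref{A} gives $|\cP G|\le C\tau^{-1}e^{-\eta}\le C\tau^{-1/4}\chi$. Next,
\[
\Psi_\tau=\frac{\eta}{2\tau}\Psi,\qquad\Psi_x\ge-\frac{\Psi}{\sqrt\tau},\qquad\Psi_{xx}\le\Big(\frac1\tau-\frac1{4z^2}\Big)\Psi.
\]
For $x\ge0$, both $z$ and $\Psi$ change by bounded factors on $[x-2,x+2]$. Hence
\[
\cP\Psi\ge\frac\Psi\tau\Big(\frac c{\eta^2}+\frac\eta2-C\Big),\qquad\text{while}\qquad\chi=\frac\Psi\tau\,\frac{(1+\eta)^3}{\eta^2}.
\]
Thus $\cP\Psi\ge c\chi$ when $\eta$ is outside a compact subset of $(0,+\infty)$, and $\cP\Psi\ge c\chi-C\tau^{-5/4}G$ everywhere. Differentiating the factor $-K\tau^{-1/4}$ produces $\frac K4\tau^{-5/4}G$. We take $K$ large and then $T_1$ large. The last assertion holds because $\frac14z^{1/2}\le\frac12$ for $z\le4$.
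\end{proof}

\section{Upper and lower bounds}\label{S3}

\subsection{The minimal front}

\begin{lem}\label{wave}
The function $V(x):=e^{Dx}U(Dx)$ satisfies
\[
x^+-C\le V\le x^++3,\qquad V\ge c(1+x)\ \text{ for }x\ge0,\qquad|V'|\le CD.
\]
Moreover $|U'|\le C$, and $U(y)\to1$ as $y\to-\infty$, uniformly in $d$.
\end{lem}

\begin{proof}
We have $\cA V=\rho:=De^yF(U)\ge0$, $V\le1$ for $x\le0$, and $V(x)/x\to1$ at $+\infty$. Stopping $X$ when it leaves $(0,L)$ and letting $L\to+\infty$ gives $V\le x^++3$. Therefore $U\le Ce^{-y^+/2}$ and $\rho\le CbV$. Dynkin's formula with \eqref{occ} now gives $V\ge x-C$. The Feynman--Kac formula with \eqref{top} gives $V\ge c(1+x)$ for $x\ge0$. In particular $U\ge c$ on $(-\infty,0]$, and Lemma~\ref{hair} yields the uniform limit at $-\infty$.

If $\lambda\ge1$, the derivative bounds can be read from the equations for $V$ and $U$. Let $\lambda\le1$, $S_s=e^{s\cA}$ and $\nabla\phi=(\phi(\cdot+\eps)-\phi)/\eps$. The Poisson law with mean $ps\ge s/\eps^2$ is at $\ell^1$ distance at most $(ps)^{-1/2}$ from its translate by one. Hence $\|\nabla S_s\phi\|_\infty\le s^{-1/2}\|\phi\|_\infty$. We apply this to
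\[
V=S_1V-\int_0^1S_s\rho\md s.
\]
Since $V-x^+$ and $\rho$ are bounded, so is $\nabla V$. Then $\nabla\rho$ is bounded, and a second application bounds $\nabla^2V$. Finally,
\[
\gamma V'=\rho+(\gamma\nabla V-q\eps^2\nabla^2V)(\cdot-\eps)
\]
is bounded. The same argument applied to the equation for $U$ bounds $U'$.
\end{proof}

\subsection{The solution of the Cauchy problem}

\begin{prop}\label{apriori}
The following hold for large $\tau$.
\begin{itemize}
\item[(a)] $w\le C(1+x)e^{-x/\sqrt\tau}$ for $x\ge0$. In particular, $u\le Ce^{-y^+/2}$ everywhere.
\item[(b)] For each $B\ge1$, $w\ge c_B(1+x^+)$ for $-B/D\le x\le\sqrt\tau$.
\item[(c)] For each $m\in(0,1)$ there is $B$ such that $u_j\ge m$ whenever $y_{|j|}\le-B$.
\end{itemize}
In (b) and (c) the threshold for $\tau$ depends on $B$ and $m$ respectively.
\end{prop}

\begin{proof}
\emph{Step 1: bounded times.} We claim that, for fixed $T,R\ge1$,
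\begin{equation}\label{init}
v_j(\tau)\le Ce^{-\eps j}\quad(j\ge1,\ \tau\le T),\qquad v_j(T)\ge c\quad\text{if }1\le x_j(T)\le R.
\end{equation}
Note that $v_\tau=\sL v-D\frac{F(u)}uv$ and $\sL e^{-\eps j}\le Ce^{-\eps j}$. Let $\Lambda>1/\kappa$ be a large constant depending on $T$.

If $\lambda\le\Lambda$, then $D$ is bounded and $v_j(0)\le Ce^{-\eps j}$, which gives the upper bound. The lower bound follows from $u(t)\ge e^{td\Delta}u^0$ and \eqref{heat}.

If $\lambda>\Lambda$, then $v_j(0)=0$ for $j\ge1$. These sites are fed only by the source $pv_0$ at $j=1$. Since $v_0\le De^{-\gamma D\tau}$, this source has bounded total mass, and Duhamel's formula gives the upper bound. Next, $v_0\ge cD$ for $\tau\le1/D$, so $v_1(1/D)\ge c$. In the Feynman--Kac formula for $v_j(T)$, keep only the paths which are at site $1$ at time $1/D$, make $j-1$ jumps to the right before time $1/2$, and make no other jump. They have probability at least $c$. Along them $\lambda j'-\gamma t\ge cD$, where $j'$ is the current site. So $u\le Ce^{-cD}$ and $DF(u)/u\le C$ there. This proves \eqref{init}.

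\emph{Step 2: proof of (a) and (b).} We have $\cP w\le0$, and $w\le1$ for $x\le0$. By \eqref{init} and comparison, $w\le C\overline w_{T_1}$ for $x\ge0$, which is (a).

Extend $F$ by $0$ to negative arguments. Where $\underline w>0$ we have $x\ge1$, and so, for $\mu>0$,
\[
De^yF(e^{-y}\mu\underline w)\le C\mu^2De^{-Dx}z^2\le C\mu^2\chi.
\]
Thus $\mu\underline w$ is a subsolution of \eqref{eqw} in $x\ge0$ for small $\mu$. At time $T_1$ it is positive only on a bounded interval, so it lies below $w$ by \eqref{init}, after reducing $\mu$. Hence $w\ge cx$ for $C\le x\le\sqrt\tau$. By (a), $\cP w+Cbw\ge0$. Lemma~\ref{FK}, with a fixed large $L$, now gives (b).

\emph{Step 3: proof of (c).} Let $j\ge0$, and let $T$ be a threshold for (b) with $B=1$. Suppose $y_j$ vanishes at some time after $T$. At that time $u_i\ge c$ for $-1\le\lambda(i-j)\le0$. Since $|\mathrm dy_j/\mathrm dt|\le2$, Lemma~\ref{hair} gives $u_j\ge m$ once $y_j\le-B$. Otherwise $\lambda j\le CD$, and the second part of Lemma~\ref{hair} applies. That part also covers $-CD\le\lambda j<0$. For the other negative $j$, we compare with the solution issued from the left-hand side of \eqref{data}, which is symmetric about the centre of its initial support.
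\end{proof}

\section{Sharp asymptotics in the diffusive regime}\label{S4}

\begin{prop}\label{outer}
There is $\sigma\in[-C,C]$ such that, for every $\delta\in(0,1)$ and large $\tau$,
\[
\big|w-e^\sigma xe^{-x^2/4\tau}\big|\le C_\delta\qquad\text{for }\delta\sqrt\tau\le x\le\sqrt\tau.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the first moment.} Write $\langle\phi,v\rangle=\eps\sum_j\phi_jv_j$ and $v_\tau=\sL v-R$. By Proposition~\ref{apriori}(a), which holds from time $T_1$ on,
\[
\langle1,v\rangle\le C\tau^{-1/2},\qquad0\le R\le C\tau^{-3/2}De^{-|y|/2}.
\]
Put $\varrho(\tau)=\tau^{3/2}\langle(1+|x|)^3,R\rangle$. If $\lambda\le1$, then $\varrho\le C$. For every $\lambda$ we have $\int_\tau^{\tau+1}\varrho\le C$, because each $x_j$ decreases at a speed between $1/2$ and $2$. The moment $M=\langle x,v\rangle$ satisfies
\[
M'=\frac3{2D\tau}\langle1,v\rangle-\langle x,R\rangle.
\]
Hence $M(\tau)=M_\infty+O(\tau^{-1/2})$, and $c\le M_\infty\le C$ by Proposition~\ref{apriori}. We define $\sigma$ by $e^\sigma=M_\infty/(2\sqrt\pi)$.

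\emph{Step 2: a reflected Green's function.} Fix $\tau$ and a site $j_0$ with $|x_{j_0}(\tau)|\le1$. For $T_1\le s\le\tau$ put $\zeta_j(s)=\eps(j-j_0)+\gamma(\tau-s)$, so that
\begin{equation}\label{zeta}
|\zeta_j(s)|\le|x_j(s)|+1+3\ln(\tau/s).
\end{equation}
The transform $\hat v(s,\theta)=\langle e^{i\theta\zeta(s)},v(s)\rangle$ solves $\hat v_s=-(\omega_1+i\omega_2)\hat v-\hat R$, where
\[
\omega_1=2\eps^{-2}(1-\cos\eps\theta),\qquad\omega_2=\gamma(\theta-\eps^{-1}\sin\eps\theta).
\]
For $|\theta|\le\pi/\eps$ we have $\omega_1\ge c\theta^2$ and $|\omega_1-\theta^2|\le C\theta^4$. Also $|\omega_1^{(i)}|\le C|\theta|^{2-i}$ and $|\omega_2^{(i)}|\le C|\theta|^{3-i}$ for $i=0,1,2$.

Let $r=\eps n\ge\delta\sqrt\tau/2$ with $n\in\Z$, and set
\[
\psi(\ell,\zeta)=\frac1\pi\int_{-\pi/\eps}^{\pi/\eps}\sin(r\theta)\,\Theta\md\theta,\qquad\Theta=e^{-\ell\omega_1}\sin(\theta\zeta-\ell\omega_2).
\]
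Inverting the imaginary part of $\hat v$ gives
\begin{equation}\label{rep}
v_{j_0+n}(\tau)-v_{j_0-n}(\tau)=\big\langle\psi(\tau-T_1,\zeta(T_1)),v(T_1)\big\rangle-\int_{T_1}^\tau\big\langle\psi(\tau-s,\zeta(s)),R(s)\big\rangle\md s.
\end{equation}

For $\ell\in[\tau/2,\tau]$, the inequality $|\sin(\theta\zeta-\ell\omega_2)|\le|\theta\zeta|+C\ell|\theta|^3$ yields
\[
|\psi|\le C(1+|\zeta|)\tau^{-1},\qquad|\psi_\ell|+|\psi_{\zeta\zeta}|\le C(1+|\zeta|)\tau^{-2}.
\]
Put $\psi_0=\psi(\tau,0)$ and $\psi_1=\psi_\zeta(\tau,0)$. Then $\psi_0=O(\tau^{-1})$ and
\[
\psi_1=\frac1\pi\int_\R\theta\sin(r\theta)e^{-\tau\theta^2}\md\theta+O(\tau^{-2})=\frac{re^{-r^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}+O(\tau^{-2}).
\]

Now let $\ell=\tau-s\le\tau/2$ and $\zeta=\zeta_j(s)$. Then $\Theta$ is $2\pi/\eps$-periodic in $\theta$, and
\[
|\Theta_{\theta\theta}|\le C(1+\zeta^2)(1+\ell|\theta|)e^{-c\ell\theta^2}.
\]
Two integrations by parts give $|\psi|\le Cr^{-2}(1+\zeta^2)\Gamma(\ell)$, where $\Gamma(\ell)=1+\min(\ell^{-1/2},\eps^{-1})$.

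Using Taylor's formula for $s\le\tau/2$ and the last bound for $s\ge\tau/2$, we obtain for all $s\in[T_1,\tau)$
\begin{equation}\label{tay}
|\psi(\tau-s,\zeta)-\psi_0-\psi_1\zeta|\le C_\delta\,s\tau^{-2}(1+|\zeta|)^3\,\Gamma(\tau-s).
\end{equation}

\emph{Step 3: conclusion.} We have $\frac{\mathrm d}{\mathrm ds}\langle1,v\rangle=-\langle1,R\rangle$ and $\frac{\mathrm d}{\mathrm ds}\langle\zeta,v\rangle=-\langle\zeta,R\rangle$. So if $\psi$ is replaced by $\psi_0+\psi_1\zeta$, the right-hand side of \eqref{rep} becomes exactly
\[
\langle\psi_0+\psi_1\zeta(\tau),v(\tau)\rangle=\psi_1M_\infty+O(\tau^{-3/2}).
\]
By \eqref{zeta} and \eqref{tay}, this replacement costs at most
\[
C_\delta\tau^{-2}\Big[(\ln\tau)^3+\int_{T_1}^\tau s^{-1/2}\big(1+\ln(\tau/s)\big)^3\varrho(s)\Gamma(\tau-s)\md s\Big]\le C_\delta\tau^{-3/2}.
\]
Here we used that $\varrho$ is bounded if $\lambda\le1$, and that $\Gamma$ is bounded if $\lambda\ge1$. It remains to note that $w_{j_0-n}\le1$ and $|x_{j_0+n}-r|\le1$.
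\end{proof}

\section{Convergence to the logarithmically shifted front}\label{S5}

\subsection{A quantitative sliding lemma}

For $\tilde w=e^y\tilde u$ with $0\le\tilde u\le1$, let $\cN(\tilde w)=\cP\tilde w+De^yF(\tilde u)$. Then $W=\pm(\tilde w-w)$ satisfies
\[
\cP W+QW=\pm\cN(\tilde w),\qquad Q=D\,\frac{F(\tilde u)-F(u)}{\tilde u-u}.
\]
We have $|Q|\le CD\max(u,\tilde u)$, and $Q\ge D$ wherever $u,\tilde u\ge m_0$. Elsewhere $Q$ may be negative.

\begin{lem}\label{slide}
Given $B,C_0\ge1$ and $c_0>0$, there are $\vartheta,\delta_1>0$ such that the following holds for $\delta\le\delta_1$ and $T\ge T_\delta$. Let $a(\tau)>0$ be Lipschitz, with $-a/\tau\le a'\le0$. Let $\cP W+QW=g$ in $\{\tau\ge T,\ x\le2\delta\sqrt\tau\}$, with $W\to0$ as $x\to-\infty$, locally uniformly in time. Assume that, in this region,
\begin{itemize}
\item[(i)] $|Q|\le C_0b$, and $Q\ge D$ wherever $y\le-B$ and $W\le-\vartheta a$;
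\item[(ii)] $|g|\le\frac\vartheta{10}\,a\,\big(\tau^{-1/2}+(1+x^+)^{-3/2}\big)$;
\item[(iii)] $W\ge c_0ax$ for $x\ge\delta\sqrt\tau$;
\item[(iv)] $W>-\vartheta a$ for $\tau\le2T$.
\end{itemize}
Then $W>-\vartheta a$ throughout, and $W\ge\vartheta a(1+x^+)$ for $\tau\ge2T$ and $y\ge-B$.
\end{lem}

\begin{proof}
Suppose that $W\ge-\vartheta a$ up to a time $\tau\ge2T$. On $[\tau/2,\tau]$ we have $a(\tau)\le a\le2a(\tau)$. So $W^\sharp=W+2\vartheta a(\tau)$ is nonnegative there, and
\[
\cP W^\sharp+C_0bW^\sharp\ge-C\vartheta a(\tau)\big(b+\tau^{-1/2}+(1+x^+)^{-3/2}\big).
\]
Apply Lemma~\ref{FK} with $L=\frac65\delta\sqrt\tau$ and $\nu=c_0a(\tau)/2$. Together with (iii), it gives
\[
W\ge(c-C\vartheta)a(1+x^+)\qquad\text{at time }\tau,\text{ for }y\ge-B.
\]
The constants here do not depend on $\delta$. We choose $\vartheta$ so small that $c-C\vartheta\ge\vartheta$.

A first contact $W=-\vartheta a$ can therefore occur only where $y<-B$. At such a point $\sL W\ge0$ and $Q\ge1/2$, so
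\begin{equation}\label{contact}
\frac{\mathrm dW}{\mathrm d\tau}\ge\Big(\frac12-\frac3{2\tau}\Big)\vartheta a-|g|>\frac{\vartheta a}\tau\ge-\vartheta a'.
\end{equation}
This is impossible at a first contact.
\end{proof}

Lemmas~\ref{walk}, \ref{FK} and \ref{slide} also hold on the real line, with $D=1$ and $\cA=\partial_x^2$. The proofs are the same, with $X$ a Brownian motion.

\subsection{Proof of Theorem~\ref{T1}}

\emph{Step 1: approximate solutions.} For $\alpha\in\R$, set
\[
\tilde w_\alpha=e^yU(y-\alpha)+e^\alpha H,\qquad H=x^+\big(e^{-x^2/4\tau}-1\big),\qquad\tilde u_\alpha=e^{-y}\tilde w_\alpha.
\]
Let $\alpha$ be bounded, $\delta$ small and $x\le2\delta\sqrt\tau$. Then $-\delta^2x^+\le H\le0$, and Lemma~\ref{wave} gives $0\le\tilde u_\alpha\le1$. Moreover,
\begin{equation}\label{app}
\tilde w_\alpha=e^\alpha x^+e^{-x^2/4\tau}+O(1),\qquad|\partial_\alpha\tilde w_\alpha|\le C(1+x^+),\qquad|\cN(\tilde w_\alpha)|\le C/\tau.
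\end{equation}
The first two bounds follow from Lemma~\ref{wave}. For the third, the equation for $U$ gives
\[
\cN(\tilde w_\alpha)=\frac{3e^\alpha}{2\tau}\Big(x^+-V\big(x-\tfrac\alpha D\big)\Big)+\frac{3\,\partial_x\tilde w_\alpha}{2D\tau}+e^\alpha(H_{xx}-\cA H)+De^y\big[F(\tilde u_\alpha)-F(U(y-\alpha))\big].
\]
Each term is $O(1/\tau)$, by Lemma~\ref{wave} and the bounds $|H_{xxx}|\le C/\tau$ and $|H|\le(x^+)^3/\tau$.

\emph{Step 2: ordering for a large shift.} We claim that there is $a_0\ge1$ such that, for small $\delta$, large $\tau$ and $x\le2\delta\sqrt\tau$,
\begin{equation}\label{start}
\tilde w_{\sigma-a_0}-C/\tau\le w\le\tilde w_{\sigma+a_0}+C/\tau.
\end{equation}

For the upper bound, let $W=\tilde w_\alpha-w$, and choose $y_0\ge1$ with $u\le U(0)/2$ for $y\ge y_0$. For $\alpha$ large, $e^yU(y-\alpha)\ge2w$ on $y\ge y_0$. Indeed, this is clear for $y\le\alpha$, and for $y\ge\alpha$ the left-hand side is at least $ce^\alpha(1+x)/(1+2\alpha)$. For small $\delta$ we also have $e^\alpha|H|\le w$, by Proposition~\ref{apriori}(b). Thus $W\ge0$ for $y\ge y_0$. For $y\le y_0$ we have $\tilde u_\alpha\ge m_0$ if $\alpha$ and $\tau$ are large. So $Q\ge D$ wherever $W<0$.

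For the lower bound, let $W=w-\tilde w_\alpha$, and choose $B_0$ as in Proposition~\ref{apriori}(c) with $m=m_0$. For $-\alpha$ large, Proposition~\ref{apriori}(b) gives
\[
\tilde w_\alpha\le e^\alpha(3+x^++2|\alpha|)\le w\qquad\text{on }y\ge-B_0.
\]
At a point where $W\le-1/\tau$ we have $-\ln\tau\le y\le-B_0$. Then $j\ge0$, so $\tilde u_\alpha\ge u\ge m_0$ and $Q\ge D$.

In both cases $W$ is bounded below and $|\cN|\le C/\tau$. The computation \eqref{contact} shows that $W+K/\tau$ cannot vanish for a first time if $K$ is large. This proves \eqref{start}.

\emph{Step 3: sliding.} Let $a(\tau)=a_0\min(1,\sqrt{2T/\tau})$ and $W=\pm(\tilde w_{\sigma\pm a(\tau)}-w)$. We check the hypotheses of Lemma~\ref{slide}, choosing $B$ large, then $\delta$ small, then $T$ large.
\begin{itemize}
\item For (i), $W\le-\vartheta a$ forces $e^y\ge\vartheta a$, hence $j\ge0$. Then $u,\tilde u\ge m_0$ if $y\le-B$.
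\item For (ii), \eqref{app} gives $|g|\le C/\tau+Ca(1+x^+)/\tau\le Ca\tau^{-1/2}(T^{-1/2}+\delta)$.
\item For (iii), Proposition~\ref{outer} and \eqref{app} give $W\ge cax-C_\delta$, and $ax\ge\delta\sqrt T$.
\item Property (iv) follows from \eqref{start}.
\end{itemize}
Hence $W\ge\vartheta a(1+x^+)$ for $y\ge-B$. This absorbs the term containing $H$ when $x\le c\tau^{1/4}$, and we obtain for large $\tau$
\begin{equation}\label{phase}
U(y-\sigma+C\tau^{-1/2})\le u\le U(y-\sigma-C\tau^{-1/2}),\qquad-B/D\le x\le c\tau^{1/4}.
\end{equation}

\emph{Step 4: conclusion.} The constant $B$ can be taken as large as we wish, and $|U^{-1}(m)|\le C_m$ by Lemma~\ref{wave}. So \eqref{phase} and Proposition~\ref{apriori}(a),(c) show that, for $j\ge0$ and $\tau\ge C_m$,
\begin{equation}\label{cross}
u_j\ge m\ \text{ if }y_j\le\sigma_m-C_m\tau^{-1/2},\qquad u_j<m\ \text{ if }y_j>\sigma_m+C_m\tau^{-1/2}.
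\end{equation}
Since $y_j=\lambda(j-c_*t)+\frac32\ln t-\frac12\ln D$, this gives \eqref{level}.

Let $Z=u-U(y-\sigma)$. By \eqref{phase}, the bound $|U'|\le C$ and exponential decay, $|Z|\le C\tau^{-1/2}$ for $y\ge-B$. In the region $\{\lambda j\ge-t/2,\ y\le-B\}$ both $u$ and $U$ are at least $m_0$. There
\[
|\dot Z-d\Delta Z+\nu_jZ|\le C/t\qquad\text{with }\nu_j\ge\nu_0.
\]
Take $\beta\in(0,1)$ with $\beta/2+\beta^2\le\nu_0$. Since $2d(\cosh\beta\lambda-1)\le\beta^2(\gamma-1)\le\beta^2$, comparison gives
\[
|Z|\le C\tau^{-1/2}+e^{-\beta(\lambda j+t/2)}.
\]
This proves \eqref{conv} for large $\tau$. For bounded $\tau$, \eqref{conv} is trivial.\qed

\section{The continuum limit}\label{S6}

We prove Theorem~\ref{T2}. We may assume that $h$ is small. The data satisfy \eqref{data} with $\kappa$ independent of $h$. We first compare $u$ with
\[
\tilde u_j(t)=\su\big(Dt,\ \lambda j-\gamma t+2Dt\big),
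\]
which has the same speed, decay rate and diffusivity at the leading edge. Put $\tilde w=e^y\tilde u$ and $E=w-\tilde w$.

\emph{Step 1: bounded times.} The derivatives of $\su$ in $\xi$ are bounded up to order four. The regularity $f\in\mathscr C^2$ is enough here, because $\su_s$ solves a heat equation with a Lipschitz source and $\su_{\xi\xi\xi\xi}=\su_{s\xi\xi}-(f(\su))_{\xi\xi}$. On bounded time intervals these derivatives decay faster than any exponential as $\xi\to+\infty$.

The numbers $D-1$, $2D-\gamma$, $d\lambda^2-1$ and $\lambda/h-1$ are $O(h^2)$. So $\tilde u$ solves \eqref{KPP} up to an error $O(h^2)$, uniformly in time. For each $T$, Gronwall's lemma in a weighted supremum norm gives a number $\mu=C_Th^2\ge h^2$ such that
\begin{equation}\label{finite}
|u-\tilde u|\le\mu\quad(\tau\le2T),\qquad|E|\le\mu e^{-x^+}\quad(T\le\tau\le2T).
\end{equation}
Letting $h\to0$, we see that $\su$ satisfies the bounds of Proposition~\ref{apriori} with $D=1$. Since $\varphi=1$ on $(-\infty,0]$, Lemma~\ref{hair} extends part (c) to all $j\le0$, and likewise for $\su$. Thus there is $B$ such that $u,\tilde u\ge m_0$ on the whole region $y\le-B$, for large $\tau$.

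\emph{Step 2: estimates on $\su$.} Let $\sv(s,\zeta)=e^\zeta\su(s,\zeta+2s)$ and $\sy=\zeta+\frac32\ln s$. Then $\sv_s=\sv_{\zeta\zeta}-\mathsf r$ with $\mathsf r=e^\zeta F(\su)$. Parabolic estimates on unit cylinders show that $\mathsf r$ and its derivatives up to order two are $O(s^{-3/2}e^{-|\sy|/2})$. They also give $s^{3/2}|\partial_\zeta^i\sv|\le Ce^{\sy}$ for $\sy\le0$ and $i\le4$. For $\sy\ge0$, interior estimates on cylinders of radius comparable to $\min(1+\sy,\sqrt s)$ give
\begin{equation}\label{der}
s^{3/2}|\partial_\zeta^i\sv|\le C\,\frac{(1+\sy)\,e^{-\sy/\sqrt s}}{\min(1+\sy,\sqrt s)^{i}},\qquad i\le4.
\end{equation}

Let $\sq=-e^{\sy}\su_\xi=s^{3/2}(\sv-\sv_\zeta)$. Reflection about any point of $[A,+\infty)$ shows that $\su_\xi\le0$ there. Therefore
\begin{equation}\label{q}
-Ce^{-s}\le\sq\le C(1+\sy^+),\qquad\sq\ge c\,\sy-C\quad\text{for }0\le\sy\le\sqrt s.
\end{equation}

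We have $\tilde w=D\tau^{3/2}\sv(D^2\tau,\lambda j-\gamma t)$, with $\sy=y+2\ln D$. Hence
\[
\cN(\tilde w)=D\tau^{3/2}\big[(\partial_x^2-\cA)\sv+(D-D^2)\mathsf r\big].
\]
The mean and the second moment of $k$ in \eqref{A} are $O(h^2)$. So \eqref{der}, with $i=3,4$, gives
\begin{equation}\label{res}
|\cN(\tilde w)|\le Ch^2\chi\quad(x\ge0),\qquad|\cN(\tilde w)|\le Ch^2\quad(x\le0).
\end{equation}

\emph{Step 3: a uniform bound.} Let $N=\sup_{\tau\ge T}\sup_j|E|/(1+x^+)$. By Proposition~\ref{apriori}, $N\le C$. In this step $C$ and $C_\delta$ do not depend on $T$.

For $x\ge0$ we have $|QE|\le CN(1+x)b\le CN\chi$. Hence $|\cP E|\le C(N+\mu)\chi$ there. Also $|E|\le N$ for $x\le0$. By Lemma~\ref{bar} and \eqref{finite}, $|E|\le C(N+\mu)\overline w_T$ for $x\ge0$. Consequently,
\begin{equation}\label{far}
|E|\le C_\delta T^{-1/4}(N+\mu)\,x\qquad\text{for }x\ge\delta\sqrt\tau.
\end{equation}

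For $|\alpha|\le1$, define $\tilde w_\alpha$ like $\tilde w$, with $\su(s,\cdot-\alpha)$ in place of $\su$. Then $\partial_\alpha\tilde w_\alpha=D^{-2}e^\alpha\sq$, and $\tilde w_\alpha$ also obeys \eqref{res}. We apply Lemma~\ref{slide} to $W=\pm(\tilde w_{\pm a}-w)$, with the constant shift
\[
a=K\big(C_\delta T^{-1/4}(N+\mu)+\mu\big),
\]
where $K$ is large and independent of $T$. We have $a\le1$ if $T$ is large and then $h$ is small. Property (i) follows from Step 1, (ii) from \eqref{res}, (iii) from \eqref{q} and \eqref{far}, and (iv) from \eqref{q} and \eqref{finite}.

The lemma and \eqref{q} give $|E|\le Ca(1+x^+)$ for $x\le2\delta\sqrt\tau$. With \eqref{far}, this yields
\[
N\le C_\delta T^{-1/4}(N+\mu)+C\mu.
\]
Fixing $T$ large, we get $N\le C\mu\le Ch^2$. Hence $|u-\tilde u|\le Ch^2$ for $y\ge-B$. For $y\le-B$ the same bound follows by comparison, since $f'\le-\nu_0$ between $u$ and $\tilde u$ and the error in the equation is $O(h^2)$.

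\emph{Step 4: change of time.} Let $Y=\su_s+2\su_\xi$. We claim that $|Y|\le C/(1+s)$. Both $\sq$ and $e^{\sy}Y=s^{3/2}\sv_s$ solve $\cP W+F'(\su)W=0$ on the real line, with $x=\sy$ and $\tau=s$. Apply Lemma~\ref{slide} to
\[
W=a\sq\pm e^{\sy}Y,\qquad a=K/s.
\]
Property (i) holds as before. Since $g=a'\sq$, (ii) holds for small $\delta$ and large $T$. By \eqref{der}, $|e^{\sy}Y|\le C_\delta\sy/s$ for $\sy\ge\delta\sqrt s$, and $|e^{\sy}Y|\le C$ everywhere. So (iii) and (iv) follow from \eqref{q} for $K$ large.

The lemma gives $|Y|\le C/s$ for $-B\le\sy\le2\delta\sqrt s$. Further right the bound is obvious. Further left it follows by comparison, since $Y_s=Y_{\xi\xi}+f'(\su)Y$ with $f'(\su)\le-\nu_0$. This proves the claim.

Finally, integrate $Y$ along the line $\xi-2s=\lambda j-\gamma t$, between $s=\gamma t/2$ and $s=Dt$. This gives
\[
|\tilde u_j(t)-\su(\gamma t/2,\lambda j)|\le C|\ln(2D/\gamma)|\le Ch^2,
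\]
and Theorem~\ref{T2} follows.\qed

\section{The anti-continuum limit}\label{S7}

We prove Theorem~\ref{T3}. Put
\[
\mathcal E_n=\gamma t_n-\lambda n-\ln\lambda-\ln\frac{n!\,e^n}{n^{n-1}}.
\]

\emph{Step 1: fixed $n$.} Let $s=c_*t$ and $Z_j=\lambda e^{\lambda(j-s)}u_j$. Then
\[
\frac{\mathrm dZ_j}{\mathrm ds}=\frac{Z_{j-1}-Z_j+e^{-2\lambda}(Z_{j+1}-Z_j)}{1-e^{-2\lambda}}-\frac{F(u_j)}{c_*u_j}Z_j .
\]
By \eqref{init}, $Z_j$ is bounded for $j\ge1$ and bounded $s$. Since $e^{-2dt}\le u_0\le1$, the function $Z_0$ tends to the Dirac mass at $s=0$ as $d\to0$. Let $j\ge1$. On compact subsets of $\{s<j\}$, $u_j$ is exponentially small in $\lambda$, so the last term tends to $0$. For $s>j$, we have $Z_j\le\lambda e^{\lambda(j-s)}\to0$. By induction and dominated convergence, for $0<s<n$,
\[
Z_n(s)\to e^{-s}\,\mathrm{vol}\{0<s_1<\dots<s_{n-1}<s,\ \ s_i<i\text{ for all }i\}.
\]
For $s>n-1$ this volume is $n^{n-2}/(n-1)!=n^{n-1}/n!$, because there are $n^{n-2}$ parking functions of length $n-1$ \cite{KW}.

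Let $t'=(n-\frac12)/c_*$. Up to time $t'$, $u_n$ is uniformly small, and
\[
u_n(t')=(1+o(1))\,\lambda^{-1}e^{-\lambda/2}\,e^{1/2-n}\,\frac{n^{n-1}}{n!}.
\]
Since $d\le Ce^{-\lambda}/\lambda$, we have $d/u_n(t')=O(e^{-\lambda/2})$. Hence $u_n$ increases on $[t',t_n]$, and there
\[
\frac{\mathrm d}{\mathrm dt}\Phi^{-1}(u_n)=-\frac{\dot u_n}{f(u_n)}=-1+O(e^{-\lambda/2}).
\]
As $\Phi^{-1}(u)=-\ln u+o(1)$ when $u\to0$, we obtain
\[
t_n-t'=\frac\lambda2-\frac12+\ln\lambda+\ln\frac{n!\,e^n}{n^{n-1}}-\Phi^{-1}(m)+o(1).
\]
Multiply by $\gamma=1+\lambda^{-1}+O(\lambda^{-2})$ and add $\gamma t'=\lambda(n-\frac12)$. This gives $\mathcal E_n\to-\Phi^{-1}(m)$.

\emph{Step 2: large $n$.} Let $\lambda\ge1$ and $n\ge n_0$, with $n_0$ large and independent of $d$. By \eqref{init}, $t_n\ge C_mD$. Then \eqref{cross} gives $y_n=\sigma_m+O(\tau^{-1/2})$ at time $t_n$. In particular, $t_n/D=(\eps n/\gamma)(1+O(n^{-1}\ln n))$. By Stirling's formula, uniformly in $d$,
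\[
\mathcal E_n=\mathcal E_\infty+O(n^{-1/2}),\qquad\mathcal E_\infty:=\tfrac12\ln\frac{\eps}{2\pi\gamma^3}-\sigma_m.
\]
With Step 1, this shows first that $\mathcal E_\infty\to-\Phi^{-1}(m)$, and then that $\sup_n|\mathcal E_n+\Phi^{-1}(m)|\to0$. Since $\eps\to2$ and $\gamma\to1$, the limit of $\sigma_m$ follows.\qed

\appendix
\section{Comparison principle and hair-trigger effect}

We have used the comparison principle in regions bounded by continuous curves, for functions that are bounded on bounded time intervals and for Lipschitz reactions. The two functions must be ordered initially, on the curves, and at the exterior sites adjacent to the region. This principle follows from the Feynman--Kac formula stopped at the exit time; see also \cite[Appendix A]{BFRZ}.

We have also used the following consequence of the local central limit theorem. Given $d_1>0$ and $R\ge1$, a sequence satisfying the lower bound in \eqref{data} obeys
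\begin{equation}\label{heat}
(e^{td\Delta}u^0)_j\ge c\qquad\text{for }d\ge d_1,\quad R^{-1}\le t\le R,\quad|j|\le R\sqrt d.
\end{equation}
Indeed, in this range $\lambda$ is comparable to $d^{-1/2}$, and the heat kernel is at least $cd^{-1/2}$.

\begin{lem}\label{hair}
Let $m\in(0,1)$, $\kappa\in(0,1]$ and $R\ge1$. There is $C$, independent of $d$, with the following property. If $u$ solves \eqref{KPP}, $0\le u\le1$, and $u_j(0)\ge\kappa$ for $-\kappa\le\lambda j\le0$, then
\[
u_0(t)\ge m\quad\text{for }t\ge C,\qquad u_j(t)\ge m\quad\text{for }\lambda|j|\le RD,\ t\ge CD.
\]
\end{lem}

\begin{proof}
Let $g=\inf_{0<u\le m}f(u)/u>0$ and $N=\lceil\pi\sqrt{d/g}\,\rceil$. Since $2d(1-\cos\frac\pi{2N})\le g/4$, the function
\[
\min(\mu e^{gt/2},m)\cos\frac{\pi j}{2N}
\]
is a subsolution on $|j|<N$, and it vanishes at $|j|=N$. So if $u\ge\mu$ on $\{|j-j_0|<N\}$ at some time, then $u_{j_0}\ge m$ at all times after a delay $\frac2g\ln\frac1\mu$.

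If $d\ge g/\pi^2$, we conclude from $u(1)\ge e^{d\Delta}u(0)$ and \eqref{heat}. If $d<g/\pi^2$, then $N=1$, and the first claim follows from $u_0(0)\ge\kappa$. The second claim concerns only $|j|\le C$, and for these sites $u_j(1)\ge c\,d^{|j|}\ge e^{-CD}$.
\end{proof}

\end{document}
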